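\documentclass[aps,12pt,notitlepage,onecolumn,nofootinbib]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ei}{\mathrm{Ei}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\begin{document}
\title{Wavelet renormalization group beyond perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scale-dependent $\phi^4$ model defined by the continuous wavelet transform
is constructed non-perturbatively in four dimensions, for every smooth, rapidly
decreasing isotropic wavelet and all positive values of the bare mass and
coupling. The exact effective coupling is bounded on all observation scales and
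has a finite ultraviolet limit. At weak coupling the exact $\beta$-function is
found with a small relative error, uniformly in the scale. It is strictly
positive. The fixed point reported in one-loop approximation (M.V.Altaisky,
arXiv:1712.05402) is therefore absent, and no other appears at a finite scale.
\end{abstract}
\maketitle

\section{Introduction}
The renormalization group (RG) describes how an interaction changes with the
resolution at which it is observed. In Wilson's formulation the fluctuations are
integrated out starting from the smallest ones \cite{WK}. The continuous wavelet
transform allows the opposite order. One sums the fluctuations larger than an
observation scale $A$ and obtains a theory with finite Feynman diagrams
\cite{A10,A16}.

What is known about the flow in $A$ rests on one-loop diagrams. For the $\phi^4$
model and the first Gaussian wavelet, Altaisky \cite{A18} integrated a one-loop
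flow equation and reported an infrared stable fixed point at
$(Am)^2\approx1.256$. Altaisky and Hnatich \cite{AH} argued that the Landau pole
disappears when a finite range of scales is summed at once. Their one-loop
coupling is finite for each $A>0$, but unbounded as $A\to0$. Wagner
\cite{Wagner} has studied the one-loop momentum flow for general form factors
and stressed that finite diagrams do not guarantee perturbative control.

The closest rigorous results concern other quantities or regimes. Efimov
\cite{Efimov} treated the vacuum energy of the nonlocal $\phi^4$ model at any
coupling. Constructive expansions cover small coupling, for a single slice of
scales \cite{MR} or with the mass tuned to its critical value \cite{GK,FMRS}.
The lattice results at arbitrary coupling \cite{ADC} use ferromagnetic
inequalities and reflection positivity, which a wavelet cutoff does not provide.

Here the model of \cite{A16,A18} is studied without truncating the loop
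expansion. Theorem~\ref{t1} constructs it at every coupling and bounds the
effective coupling on all scales. Theorem~\ref{t2} gives the exact flow at weak
coupling and settles the question of fixed points there.

The proofs use the Langevin equation of Parisi and Wu \cite{PW,FI}, which has
already given asymptotic expansions \cite{SZZ} and decay of correlations
\cite{GHR} in two dimensions. We also use the Helffer--Sj\"ostrand covariance
formula \cite{HS}, the coupling of solutions through a common noise \cite{FS},
and a weak Poincar\'e inequality in the spirit of \cite{RW}. The idea that
fluctuations compensate for degenerate convexity is known for interface models
\cite{Dario}. The estimates specific to this paper are Lemmas~\ref{gap}
and~\ref{comp}, which stay uniform as $Am\to0$.

\section{Divergences in the $\phi^4$ model}
We consider the Euclidean action
\begin{equation}
S_E[\phi]=\int d^4y\left[\frac12(\partial\phi)^2+\frac{m^2}{2}\phi^2
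+\frac{\lambda}{4!}\phi^4\right],\qquad m^2>0,\quad\lambda>0. \label{SE}
\end{equation}
As in \cite{A18}, no counterterms are added. Let $G^{(n)}$ be the connected Green
functions and $\tilde G^{(n)}$ their Fourier transforms, with the
momentum-conserving delta function removed. The effective mass and the vertex
are
\begin{equation}
M^2=\frac1{\tilde G^{(2)}(0)},\qquad
\Gamma^{(4)}(p_1,\dots,p_4)=-\frac{\tilde G^{(4)}(p_1,\dots,p_4)}
{\prod_i\tilde G^{(2)}(p_i)}. \label{vertex}
\end{equation}
The formal expansion of $\Gamma^{(4)}$ is the sum of one-particle irreducible
(1PI) diagrams.

Suppose that distances below $A$ are cut off, and put
\[
x=(Am)^2 .
\]
As $A\to0$ the fish diagram grows like $\ln(1/x)$ and the tadpole like $A^{-2}$.
Inserting a tadpole in a line changes a diagram by a relative amount of order
$\lambda/x$. Thus no finite loop order describes the region $x\lesssim\lambda$,
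however small $\lambda$ is.

\section{Continuous wavelet transform and the theory at scale $A$}
The wavelet coefficients of a field have Fourier images
$\tilde\phi_a(p)=\overline{\tilde g(ap)}\tilde\phi(p)$. We assume that
$|\tilde g|^2$ is a nonzero radial Schwartz function on $\R^4$ that vanishes at
the origin. The cutoff function
\begin{equation}
f(p)=\frac1{C_g}\int_{|p|}^\infty|\tilde g(a)|^2\frac{da}{a},\qquad
C_g=\int_0^\infty|\tilde g(a)|^2\frac{da}{a},
\end{equation}
is then a radial, non-increasing Schwartz function with $f(0)=1$. We write
$K=f^2$. The wavelet $g_1$ of \cite{A18} has $f=e^{-p^2}$.

In the diagram technique of \cite{A10,A16}, the scales of internal lines are
integrated from the smallest external scale $A$ to infinity. Once the wavelet
factors of the external legs are removed, this leaves the usual diagrams with
the propagator $K(Aq)/(q^2+m^2)$. They are generated by the probability measure
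\begin{equation}
Z^{-1}\exp\Bigl(-\frac\lambda{4!}\int\phi^4d^4y\Bigr)\,d\mu_A(\phi),
\label{measure}
\end{equation}
where $\mu_A$ is Gaussian with that covariance. We take \eqref{measure}, in the
infinite-volume limit specified below, as the definition of the theory at scale
$A$. The quantities \eqref{vertex} are then denoted by $M_A^2$ and
$\Gamma^{(4)}_{(A)}$. The effective coupling and its flow are
\begin{equation}
\lambda_A=\Gamma^{(4)}_{(A)}(0),\qquad
\beta=A\frac{\partial\lambda_A}{\partial A}\Big|_{m,\lambda}.
\end{equation}

With $\int_q=\int d^4q/(2\pi)^4$, define
\begin{equation}
T(x)=\int_q\frac{K}{q^2+x},\quad X(x)=\int_q\frac{K^2}{(q^2+x)^2},\quad
B(x)=32\pi^2x\int_q\frac{K^2}{(q^2+x)^3}.
\end{equation}
At one loop $\lambda_A=\lambda-\frac32\lambda^2X(x)$ and
$\beta=3\lambda^2B(x)/16\pi^2$. For every wavelet $B>0$ and $B(0+)=1$.

This differs from \cite{A18}, where the flow is governed by $xF_1'(x)$ with
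\[
F_1(x)=\frac{e^{-x}-e^{-2x}}{x}-\Ei_1(x),\qquad
\Ei_1(x)=\int_1^\infty e^{-xt}\frac{dt}{t}.
\]
The function $F_1$ is only a part of the massless fish integral for $g_1$. At
channel momentum $s$, with $x$ now standing for $(As)^2$, that integral is
$[F_1(x)+2\Ei_1(2x)]/16\pi^2$; see Eq.~(30) of \cite{AH}. The derivative of
$F_1$ vanishes at $x\approx1.256$, whereas
\[
x\frac{d}{dx}\bigl[F_1(x)+2\Ei_1(2x)\bigr]=-\frac{e^{-x}-e^{-2x}}{x}<0 .
\]
So there is no fixed point at one loop. Since the loop expansion is not uniform
in $x$, this leaves the question open for the exact theory.

\section{Exact renormalization group for scale-dependent fields}
Put
\begin{equation}
\epsilon=\frac{\lambda}{(1+x)^2},\qquad\ell=\ln(2+1/\epsilon),\qquad
\bar x=x+\frac\lambda2T(x).
\end{equation}

\begin{theorem}[any coupling]\label{t1}
For all $\lambda,m,A>0$ the infinite-volume connected Green functions of
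\eqref{measure} exist and decay faster than any power of the diameter of their
arguments. The quantities $\lambda_A$ and $A^2M_A^2$ depend only on
$(x,\lambda)$ and extend to $C^\infty$ functions on
$[0,\infty)\times(0,\infty)$. For each $\bar\lambda$ there are $c,C>0$ such that
\begin{equation}
|\lambda_A|\le C\lambda,\qquad c(x+\lambda)\le A^2M_A^2\le C(x+\lambda)
\label{bounds}
\end{equation}
for all $x\ge0$ and $\lambda\le\bar\lambda$.
\end{theorem}

\begin{theorem}[weak coupling, all scales]\label{t2}
There is $\epsilon_0>0$ such that, for all $x>0$ and $\epsilon\le\epsilon_0$,
\begin{align}
A^2M_A^2&=\bar x\,[1+O(\epsilon\ell^2)],\label{mass}\\
\lambda_A&=\lambda-\tfrac32\lambda^2X(\bar x)+O(\lambda\epsilon^2\ell^3),
\label{coup}\\
\beta&=\frac{3\lambda^2}{16\pi^2}\,\frac{x}{\bar x}\,B(\bar x)\,
[1+O(\epsilon\ell^3)]>0.\label{beta}
\end{align}
The number $\epsilon_0$ and the implied constants depend only on the wavelet.
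If $f>0$ everywhere, then for every $P$ there is $\epsilon_0(P)>0$ such that
$A\partial_A\Gamma^{(4)}_{(A)}(p_1,\dots,p_4)>0$ whenever $A|p_i|\le P$ and
$\epsilon\le\epsilon_0(P)$.
\end{theorem}

We first prove that correlations decay beyond a distance polynomial in
$1/\epsilon$. Next we show that a resummed diagram expansion approximates the
Green functions pointwise to any power of $\epsilon$. Together these facts
control the vertex and its derivatives.

\subsection{Variables and moment bounds}
Measure lengths in units of $A$ and put $\sigma=1+x$, $\tau=x/\sigma$. Multiply
the dimensionless field by $\sqrt\sigma$. The coupling becomes $\epsilon$ and
the covariance becomes $K/\omega$, where
\[
\omega(p)=(1-\tau)p^2+\tau\ge\max\{\tau,\min(p^2,1)\}.
\]
From now on $G^{(n)}$ and $\Gamma$ denote the Green functions and the vertex of
the rescaled field. Thus
\begin{equation}
\Gamma^{(4)}_{(A)}=\sigma^2\Gamma,\qquad A^2M_A^2=\sigma/\tilde G^{(2)}(0).
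\label{resc}
\end{equation}

We work on a torus of large side $L$, with $\tau L^4\ge1$, and replace $f(p)$ by
$f(p)\vartheta(p/L)$. Here $\vartheta$ is smooth, radial, non-increasing,
compactly supported and equal to $1$ near $0$. Both modifications disappear as
$L\to\infty$. On the torus $\int_p$ means $L^{-4}\sum_p$. Let $\cH$ be the
finite-dimensional space of real functions with momenta in the support of
$\vartheta(\cdot/L)$. It carries the $L^2$ product $(\cdot,\cdot)$, the norm
$\|\cdot\|$ and the gradient $\nabla$.

Define convolution operators $k$ and $D$ by the symbols
\begin{equation}
k=\frac{f}{\sqrt{\omega+K}},\qquad
D=1-k^2=\frac{\omega}{\omega+K}\ge\frac12\max\{\tau,\min(p^2,1)\}. \label{kD}
\end{equation}
Since $k^2/D=K/\omega$, the field is $\phi=k\xi$, where $\xi\in\cH$ has density
proportional to $e^{-S}$ with
\begin{equation}
S(\xi)=\frac12(\xi,D\xi)+\frac\epsilon{24}\int\phi^4
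=\frac12\|\xi\|^2+\int\Bigl(\frac\epsilon{24}\phi^4-\frac12\phi^2\Bigr).
\label{S}
\end{equation}
Averages are written $\bra\cdot\ket$. The Hessian of $S$ is
$H=D+\frac\epsilon2k\phi^2k\ge\tau/2$.

Fix an upper bound $\bar\lambda$ for $\epsilon$. Constants may depend on
$\bar\lambda$, the wavelet, and the orders and degrees involved. They do not
depend on $L$, $\tau$, $\epsilon$ or positions. Since $\omega+K\ge c$, the
kernels of $k$ and of all its derivatives in $\tau$ and $y$ decay faster than
any power, with such uniform constants.

The Brascamp--Lieb inequality (Theorem 5.1 of \cite{BL}) states that multiplying
a Gaussian density by a log-concave function does not increase the centered
absolute moments, of order at least one, of a linear functional. The field
$\partial_\tau^j\partial_y^\alpha\phi(y)$ is centered, and by \eqref{kD} its
Gaussian variance is at most $C+C/(\tau L^4)$. Hence
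\begin{equation}
\bra|\partial_\tau^j\partial_y^\alpha\phi(y)|^q\ket\le C\qquad(q\ge1).
\label{mom}
\end{equation}
A \emph{monomial on a finite set $Y$} will mean a product of fields
$\partial_\tau^j\phi(y)$ with $y\in Y$.

\subsection{Decay of correlations at any coupling}
Let $\xi_t$ be the stationary solution of
\begin{equation}
d\xi=-\nabla S(\xi)\,dt+\sqrt2\,d\mathcal B, \label{lang}
\end{equation}
where $\mathcal B$ is a Brownian motion in $\cH$. Its generator is
$\cL=\nabla^2-\nabla S\cdot\nabla$. For a monomial $F$ on $Y$ put
\[
v_t=\nabla e^{t\cL}F,\qquad\rho(y)=1+\mathrm{dist}(y,Y).
\]
Since $S$ is a strongly convex polynomial in finitely many variables, $v_t$ and
its derivatives grow at most polynomially in $\xi$. This justifies the
integrations by parts below.

\begin{lemma}\label{speed}
For $a=0,\frac12,1,\dots$ one has $\bra\|\rho^av_t\|^4\ket^{1/4}\le C(1+t)^{2a}$.
\end{lemma}
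\begin{proof}
Differentiating \eqref{lang} in the initial condition gives
$v_t=\E[u(t)\,|\,\xi_0]$, where
\[
\dot u(t')=-H(\xi_{t-t'})u(t'),\qquad u(0)=\nabla F(\xi_t).
\]
Let $\Lambda=1+\sup_y\rho(y)^{-1/2}\phi(y)^2$. All moments of $\Lambda$ are
bounded. To see this, apply \eqref{mom} and the Sobolev inequality on unit
cubes, and sum a high power over the cubes.

The kernel of $H-1=k(\frac\epsilon2\phi^2-1)k$ is bounded by
$C_N\Lambda\rho(z)^{1/2}(1+|y-z|)^{-N}$ for every $N$. For $a\ge\frac12$ we also
have $|\rho(y)^a-\rho(z)^a|\le C\rho(z)^{a-1}(1+|y-z|)^{a+1}$. Young's
inequality gives $\|[\rho^a,H]u\|\le C\Lambda\|\rho^{a-1/2}u\|$. Since $H\ge0$
on all of $L^2$, the norm $\|u\|$ does not increase, and
\[
\frac{d}{dt'}\|\rho^au\|\le C\Lambda(\xi_{t-t'})\|\rho^{a-1/2}u\|.
\]
By induction on $a$,
\[
\|\rho^au(t)\|\le C\Bigl(1+\int_0^t\Lambda(\xi_{t'})dt'\Bigr)^{2a}
\|\rho^a\nabla F(\xi_t)\|.
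\]
Take moments, using stationarity and \eqref{mom}.
\end{proof}

The convexity bound $H\ge\tau/2$ degenerates as $x\to0$. The next lemma replaces
it. For a vector field $v:\cH\to\cH$ put $w=kv$ and
\[
\mathcal E(v)=\Bigl\bra\|\nabla v\|_{HS}^2+(v,Dv)
+\frac\epsilon2\int\phi^2w^2\Bigr\ket ,
\]
where $HS$ denotes the Hilbert--Schmidt norm.

\begin{lemma}\label{gap}
For all $R\ge1$ and $q\ge1$,
\[
\bra\|v\|^2\ket\le C(R^2+\epsilon^{-1})\,\mathcal E(v)
+C_qR^{-q}\int\bra w(y)^4\ket^{1/2}dy .
\]
\end{lemma}
\begin{proof}
Fix $y$ and let $\partial$ be the derivative in $\cH$ along $k(\cdot-y)$. Then
$\partial\phi(z)=h(z-y)$, where $h$ is the kernel of $k^2$. We have
$\int h^4\ge c$, because $h(0)\ge c$ and $h$ has a bounded gradient. Set
\[
Q_y=\int h(z-y)^2\phi(z)^2dz,\qquad
U=\frac{\int h(z-y)^3\phi(z)\,dz}{\int h^4}.
\]
Then $\partial U=1$, $U^2\le CQ_y$ and $\partial^2S\le C(1+Q_y)$.

Let $W$ be a scalar function of $\xi$, and let $|\cdot|_2$ be the mean-square
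norm. Apply $\bra\partial\Psi\ket=\bra\Psi\,\partial S\ket$ to
$\Psi=W^2\partial S$ and to $\Psi=W^2U$. The Cauchy--Schwarz inequality gives
\[
|W\partial S|_2^2\le4|\partial W|_2^2+2\bra W^2\partial^2S\ket,\qquad
|W|_2^2\le|WU|_2\bigl(2|\partial W|_2+|W\partial S|_2\bigr).
\]
Combining them and absorbing a term $\frac12|W|_2^2$, we get the uncertainty
relation
\begin{equation}
\bra W^2\ket\le C\bra(\partial W)^2+Q_yW^2\ket. \label{unc}
\end{equation}

Take $W=w(y)$ and integrate over $y$. The first term on the right contributes at
most $C\bra\|\nabla v\|_{HS}^2\ket$, since $k(\cdot-y)$ has bounded norm and
$0\le k\le1$. For the second,
\[
\int Q_yw(y)^2dy\le C\int\phi^2w^2
+2\iint h(z-y)^2\phi(z)^2\bigl(w(y)-w(z)\bigr)^2dy\,dz .
\]
In the double integral, the region $|\phi(z)|\le R$ contributes at most
$CR^2\|\partial_yw\|^2$. This is at most $CR^2(v,Dv)$, because $p^2k^2\le CD$.
By \eqref{mom} and the Cauchy--Schwarz inequality, the region $|\phi(z)|>R$
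contributes on average at most $C_qR^{-q}\int\bra w^4\ket^{1/2}$. Finally,
$\|v\|^2=(v,Dv)+\|w\|^2$ by \eqref{kD}.
\end{proof}

\begin{proposition}\label{clus}
Let $O_i$ be monomials at points $y_1,\dots,y_n$, and let $d$ be the diameter of
this set. Their joint cumulant is bounded by $C$. If $d\ge n\epsilon^{-8}$, it
is bounded by $C_N(1+d)^{-N}$ for every $N$.
\end{proposition}
\begin{proof}
The first claim follows from \eqref{mom}. For the second, let
$I(t)=\bra\|v_t\|^2\ket$. From $\dot v_t=\cL v_t-Hv_t$ we get
$\dot I=-2\mathcal E(v_t)$. Since $|kv_t(y)|\le C\rho(y)^{-3}\|\rho^3v_t\|$,
Lemma~\ref{speed} gives $\int\bra(kv_t)^4\ket^{1/2}\le C(1+t)^{12}$.

Fix $t_*\ge\max(1,\epsilon^{-2})$ and use Lemma~\ref{gap} with $R=t_*^{1/4}$. On
$[0,t_*]$ it yields $\dot I\le-c\,t_*^{-1/2}(I-C_qt_*^{12-q/4})$. Hence
\begin{equation}
I(t_*)\le Ce^{-c\sqrt{t_*}}+C_qt_*^{12-q/4}\le C_Nt_*^{-N}. \label{relax}
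\end{equation}

Let $F'$ be a monomial on a set at distance $d'\ge\max(1,\epsilon^{-8})$ from
$Y$. Then
\[
\bra FF'\ket-\bra F\ket\bra F'\ket=\int_0^\infty\bra(\nabla F',v_t)\ket\,dt .
\]
By Lemma~\ref{speed} the integrand is at most $C(d')^{-a}(1+t)^{2a}$ in absolute
value. It is also at most $CI(t)^{1/2}$. Use the first bound for
$t\le(d')^{1/4}$ and \eqref{relax} for larger $t$. The covariance is then
$O((d')^{-N})$ for every $N$.

Any $n$ points of diameter $d$ split into two groups at distance at least $d/n$.
The cumulant would vanish if the groups were independent. It is a polynomial in
bounded moments, and each moment differs from its factorized value by a
covariance of the kind just estimated.
\end{proof}

\emph{The limit $L\to\infty$.} In this paragraph $\tau$ and $\epsilon$ are fixed.
Replace $\phi^3$ in \eqref{lang} by $\psi_R(\phi)=\phi\min(\phi^2,R^2)$, and let
$\xi^R$ be the stationary solution with the same noise. The mean time derivative
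of $\|\xi-\xi^R\|^2$ vanishes. Since $\psi_R$ is increasing and $D\ge\tau/2$,
this gives
\[
\E\bigl(\phi(y)-k\xi^R(y)\bigr)^2\le
\Bigl(\frac{\epsilon}{3\tau}\Bigr)^2\bra(\phi^3-\psi_R(\phi))^2\ket .
\]
The right side tends to zero as $R\to\infty$, uniformly in $L$.

Write $\xi^R=\zeta+\eta$, where $\zeta$ is stationary and
$d\zeta=-\zeta\,dt+\sqrt2\,d\mathcal B$. With $\mu=1+\epsilon R^2/2$ and
$\varphi=k\zeta+k\eta$,
\[
\eta(t)=\int_{-\infty}^te^{-\mu(t-t')}
\Bigl\{(\mu-1)\eta+k\bigl[\varphi-\tfrac\epsilon6\psi_R(\varphi)\bigr]\Bigr\}dt'.
\]
The derivative of the braces in $\eta$ is a symmetric operator between $0$ and
$\mu-\tau/2$. So the iteration of this equation from $\eta=0$ converges in mean
square per unit volume, uniformly in $L$. Each iterate is obtained from $k\zeta$
by finitely many Lipschitz maps and convolutions with rapidly decaying kernels.

Now obtain the noise on every torus from one white noise on $\R\times\R^4$, by
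restricting it to the box of side $L$ and extending it periodically. Each
iterate then converges in mean square at every point as $L\to\infty$. Hence so
does $\phi(y)$, and by \eqref{mom} all its moments converge.

\emph{Derivatives.} By \eqref{S}, differentiating a cumulant in $\tau$ or
$\epsilon$ either changes one of its monomials or inserts another one,
integrated over space. A momentum derivative inserts a coordinate difference.
By Proposition~\ref{clus}, every derivative of $\tilde G^{(n)}$ is therefore
bounded by a fixed power of $1/\epsilon$. These bounds pass to the limit
$L\to\infty$ by the Arzel\`a--Ascoli theorem.

To bound the denominators in \eqref{vertex}, take the derivative $\partial$ for
which $\partial\phi=\cos(py)$, and put $U=\int\phi\cos(py)$. Integration by parts
gives $(\partial U)^2=\bra U\partial S\ket^2\le\bra U^2\ket\bra\partial^2S\ket$,
that is,
\begin{equation}
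\tilde G^{(2)}(p)\ge\bigl(\omega/K+\tfrac\epsilon2\bra\phi^2\ket\bigr)^{-1}.
\label{CR}
\end{equation}
Fix $P$ with $f(P)>0$, allow constants to depend on it, and assume
$|p_i|\le P$ from now on. Then every derivative of $\Gamma$ of order $j$ in
$(\tau,\epsilon,p)$ satisfies
\begin{equation}
|\partial^j\Gamma|\le C\epsilon^{-b_j} \label{apriori}
\end{equation}
for some exponent $b_j$, uniformly in $0<\tau<1$. The same holds for
$1/\tilde G^{(2)}(0)$. With \eqref{resc}, this proves Theorem~\ref{t1}, except
for \eqref{bounds} at small $\epsilon$. That case will follow from
Theorem~\ref{t2}.

\subsection{Comparison with Feynman diagrams}
The exponents $b_j$ grow too fast for Taylor's formula to be of use. We compare
solutions of \eqref{lang} instead. Let $\epsilon\le1/4$ and $L^2\epsilon\ge1$.

First we sum the tadpoles in the usual self-consistent way \cite{DJ}. Let
$\delta$ be the unique positive solution of
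\begin{equation}
\delta=\frac\epsilon2c_0,\qquad c_0=\int_pG_\delta(p),\qquad
G_\delta=\frac{K}{\omega+\delta K}. \label{hart}
\end{equation}
Then $c\epsilon\le\delta\le C\epsilon$. With $r=\tau+\epsilon$,
\begin{equation}
c\bigl(\min(p^2,1)+r\bigr)\le\omega+\delta K\le C(p^2+r). \label{den}
\end{equation}
Putting $D_\delta=D+\delta k^2$, we have
\[
S=\frac12(\xi,D_\delta\xi)+\frac\epsilon{24}\int(\phi^4-6c_0\phi^2).
\]
Expansion in the last term gives diagrams with lines $G_\delta$ and without
self-loops, that is, without lines joining a vertex to itself. The \emph{order}
of a diagram is its number of vertices.

The next lemma is a form of Weinberg's power counting \cite{Weinberg}. Put
$\kappa(p)^2=\min(p^2+\epsilon,1)$.

\begin{lemma}\label{pc}
Consider a connected amputated diagram of order $n$ with $E=2$ or $4$ legs and
no self-loops. Suppose each line is bounded by $C(1+|p|)^{-5}\kappa(p)^{-2}$. At
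any external momenta its value, including the factor $\epsilon^n$, is at most
$C\epsilon^{(n+4-E)/2}\ell^{\,n}$. If it is 1PI with $E=4$ and $n\ge2$, its value
is at most $C\epsilon^{\lceil n/2\rceil+1}\ell^{\,n-1}$.
\end{lemma}
\begin{proof}
Write $\kappa_l=\kappa(p_l)$ for a line $l$. Divide the integration domain
according to which spanning tree $\cT$ maximizes $\prod_{l\in\cT}\kappa_l$. In
each region use the momenta of the lines outside $\cT$ as loop variables. The
integrand is at most
\[
C\,\Pi\prod_{l\notin\cT}(1+|p_l|)^{-5}\kappa_l^{-4},\qquad
\Pi=\prod_{l\notin\cT}\kappa_l^2\prod_{l\in\cT}\kappa_l^{-2}.
\]
Once $\Pi$ is bounded, each of the $n+1-E/2$ loop integrals gives $C\ell$. Now
\[
\ln\Pi=2\int_{\sqrt\epsilon}^1\Bigl[2\,\#\{l\in\cT:\kappa_l<a\}
-\#\{l:\kappa_l<a\}\Bigr]\frac{da}a .
\]
Let $V_1,\dots,V_J$ be the vertex sets of the components formed by the lines
with $\kappa_l\ge a$. Let $E_j$ count the legs leaving $V_j$, external ones
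included. By maximality, $\cT$ has exactly $J-1$ lines with $\kappa_l<a$. The
diagram has at least $\frac12(\sum E_j-E)$ such lines. The bracket is therefore
at most
\[
\nu=\tfrac12\Bigl[E-4+\sum_j(4-E_j)\Bigr],
\]
and $\Pi\le\epsilon^{-\max\nu}$, the maximum being over all such partitions.

Each $E_j$ is even and positive. Since there are no self-loops, $E_j=2$ requires
$|V_j|\ge2$. Hence $\nu\le(n+E-4)/2$, which is the first claim.

In the 1PI case $J=1$ gives $\nu=0$. If $J\ge2$, each part is joined to the rest
by at least two lines, so a part with an external leg has $E_j\ge4$. Either
there are at least two such parts, or there is one and it has $E_j\ge6$. In both
cases $\nu\le\lfloor n/2\rfloor-1$.
\end{proof}

\begin{lemma}\label{comp}
For $E=2,4$ and every $N$, the function $G^{(E)}(y_1,\dots,y_E)$ differs from the
sum of its diagrams of order at most $N$ by at most $C_N\epsilon^{N/6}$.
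\end{lemma}
\begin{proof}
Define stationary processes $\xi^{(n)}$ and $\phi_n=k\xi^{(n)}$ by
$d\xi^{(0)}=-D_\delta\xi^{(0)}dt+\sqrt2\,d\mathcal B$ and
\[
\xi^{(n)}(t)=-\frac\epsilon6\int_{-\infty}^te^{-(t-t')D_\delta}\,k
\Bigl[\sum_{i+j+l=n-1}\phi_i\phi_j\phi_l-3c_0\phi_{n-1}\Bigr](t')\,dt'.
\]
The equal-time moments of the formal sum $\sum\phi_n$ agree, order by order,
with the Feynman series \cite{PW,FI}. Indeed, both formal expectations are
normalized and annihilate $\cL F$ for every polynomial $F$. This determines them
recursively, because the Gaussian part of $\cL$ is invertible on polynomials
modulo constants.

We claim that $(-1)^{i+j}\E\,\phi_i(y)\phi_j(y)\ge0$. Expand both factors in
trees with leaves $\phi_0$ and apply Wick's theorem. The terms containing
$-3c_0$ cancel exactly the pairings of two leaves attached to the same vertex.
Every remaining term is $(-\epsilon)^{i+j}$ times an integral, over times and
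momenta, of the non-negative factors $k^2e^{-tD_\delta}$ and
$G_\delta e^{-|t|D_\delta}$. This proves the claim.

It follows that $\E\phi_n^2\le\sum_{i+j=2n}\E\phi_i\phi_j$. The right side is the
term of order $2n$ in $\bra\phi^2\ket$. For $n\ge1$, Lemma~\ref{pc} and
$\int_pG_\delta^2\le C\ell$ bound it by
$C\epsilon^{n+1}\ell^{2n+1}\le C\epsilon^n$. All $L^q$ norms of Gaussian
polynomials of a given degree are equivalent (Theorem 5.10 of \cite{Janson}).
Therefore
\begin{equation}
\|\phi_n(y)\|_{L^q}\le C\epsilon^{n/2}. \label{trees}
\end{equation}

Put $\xi'=\sum_{n\le N}\xi^{(n)}$ and $\phi'=k\xi'$. Then $\xi'$ solves
\eqref{lang} with the additional drift $\frac\epsilon6k\Theta$, where
\[
\Theta=\sum_{\substack{i,j,l\le N\\ i+j+l\ge N}}\phi_i\phi_j\phi_l-3c_0\phi_N,
\qquad\|\Theta(y)\|_{L^q}\le C\epsilon^{N/2}.
\]
Let $\xi$ be the stationary solution of \eqref{lang} with the same noise. Put
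$u=\xi-\xi'$ and $w=\phi-\phi'$. Then
\[
\frac12\frac{d}{dt}\|u\|^2=-(u,Du)-\frac\epsilon6\int w\,(\phi^3-\phi'^3)
-\frac\epsilon6\int w\,\Theta .
\]
All these fields are jointly stationary and translation invariant, so the left
side has mean zero. Since $w(\phi^3-\phi'^3)\ge w^4/4$, we obtain
$\E w(y)^4\le4\E|w(y)\Theta(y)|$. H\"older's inequality gives
\[
\|w(y)\|_{L^4}\le\bigl(4\|\Theta(y)\|_{L^{4/3}}\bigr)^{1/3}\le C\epsilon^{N/6}.
\]
This step uses only $D\ge0$, so it is uniform in $\tau$.

The moments of $\phi$ and $\phi'$ of degree at most four thus differ by
$O(\epsilon^{N/6})$. By \eqref{trees}, the terms of order above $N$ in the
cumulants of $\phi'$ are $O(\epsilon^{N/2})$.
\end{proof}

We now let $L\to\infty$, so that momentum sums become integrals. Let $\Gamma_n$
be the contribution of the 1PI diagrams of order $n$ to $\Gamma$. In particular
$\Gamma_1=\epsilon$.

\begin{proposition}\label{asym}
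For every $N\ge1$, uniformly in $\tau$ and $|p_i|\le P$,
\[
\Bigl|\Gamma-\sum_{n\le N}\Gamma_n\Bigr|\le C_N\epsilon^{(N+3)/2}\ell^{N+1}.
\]
Moreover $\tilde G^{(2)}(0)=(\tau+\delta)^{-1}[1+O(\epsilon\ell^2)]$.
\end{proposition}
\begin{proof}
In the Fourier integrals use Lemma~\ref{comp} on the configurations of diameter
at most $\epsilon^{-9}$. With one point fixed, their volume is at most
$C\epsilon^{-108}$. By Proposition~\ref{clus}, the other configurations
contribute less than any power of $\epsilon$ to the exact functions. The same is
true for each connected diagram, because its lines obey
$|G_\delta(y)|\le C_a\epsilon^{-1}(1+\epsilon|y|)^{-a}$ for every $a$. So
$\tilde G^{(2)}$ and $\tilde G^{(4)}$ equal their expansions to order $N$, up to
$O(\epsilon^{N/6-108})$.

Insert these expansions in
$\tilde G^{(4)}+\bigl(\sum_{n\le N}\Gamma_n\bigr)\prod_i\tilde G^{(2)}(p_i)$. The
terms of order at most $N$ cancel. By Lemma~\ref{pc} and
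$G_\delta\le C/\epsilon$, the rest is $O(\epsilon^{N/6-b})$ with $b$ independent
of $N$. Dividing by the propagators and using \eqref{CR}, we find
$\Gamma-\sum_{n\le N}\Gamma_n=O(\epsilon^{N/6-b})$. Apply this at a sufficiently
high order $N'$, and bound the orders from $N+1$ to $N'$ by Lemma~\ref{pc}. This
gives the first claim.

In $\tilde G^{(2)}(0)$ there is no term of order one. The term of order $n\ge2$
is at most $C(\tau+\delta)^{-2}\epsilon^{n/2+1}\ell^n$, and the second claim
follows in the same way.
\end{proof}

\subsection{Flow equations and fixed points}
\begin{proof}[Proof of Theorem~\ref{t2}]
The term $\sigma^2\Gamma_n$ is given by the same diagrams with coupling
$\lambda$ and lines
\[
\bar G=\frac{G_\delta}{\sigma}=\frac K\Omega,\qquad
\Omega=p^2+x+\Delta K,\qquad\Delta=\sigma\delta=\frac\lambda2\int_p\bar G .
\]
Since $T(x)$ is comparable to $1/\sigma$, the number $\bar x$ is comparable to
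$\sigma r$. By \eqref{den},
\[
\frac\lambda2T(x)-\Delta=\frac{\lambda\Delta}2\int_p\frac{K^2}{(p^2+x)\Omega}
=O(\epsilon\ell)\Delta,\qquad\Delta(1-K)\le C\epsilon(p^2+x).
\]
Hence
\begin{equation}
\Omega=(p^2+\bar x)[1+O(\epsilon\ell)]. \label{Om}
\end{equation}
Together with Proposition~\ref{asym}, this proves \eqref{mass}.

\emph{Derivatives of a line.} Differentiate the equation for $\Delta$ in $x$ at
fixed $\lambda$. We have $\lambda\int_pK/\Omega^2\le C\epsilon\ell$ and
$\Omega\ge c\bar x$. These give $\Delta'=O(\epsilon\ell)$ and
$\Delta''=O(\epsilon\ell/\bar x)$. Therefore
\begin{equation}
-\partial_x\bar G=[1+O(\epsilon\ell)]\frac{\bar G}{\Omega},\qquad
|\partial_x^j\bar G|\le C\bar x^{-j}\bar G\quad(j=1,2). \label{dG}
\end{equation}
From \eqref{den} and $|\partial_p(\omega+\delta K)|\le C|p|$ we also get
$|\partial_p^jG_\delta|\le Cr^{-j/2}(1+|p|)^{-5}\kappa^{-2}$. So Lemma~\ref{pc}
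applies to differentiated diagrams. Each $x$-derivative costs a factor
$1/\bar x$, and each momentum derivative a factor $r^{-1/2}$.

\emph{The remainder.} Write
\begin{equation}
\sigma^2\Gamma=\lambda-\frac{\lambda^2}2\sum_s\mathcal X(s)+\cR,\qquad
\mathcal X(s)=\int_q\bar G(q)\bar G(q-s), \label{split}
\end{equation}
where $s$ runs over $p_1+p_2$, $p_1+p_3$ and $p_1+p_4$. We claim that
\begin{equation}
|\cR|+\bar x|\partial_x\cR|+r^{1/2}|\partial_p\cR|+r|\partial_p^2\cR|
\le C\sigma^2\epsilon^3\ell^3. \label{rem}
\end{equation}
The diagrams of orders $3$ to $N$ obey this bound by Lemma~\ref{pc}. It remains
to treat $\cR_N=\sigma^2(\Gamma-\sum_{n\le N}\Gamma_n)$, which is
$O(\sigma^2\epsilon^{N/2})$ by Proposition~\ref{asym}.

At fixed $\lambda$ we have
$\sigma\partial_x=(1-\tau)\partial_\tau-2\epsilon\partial_\epsilon$. By
\eqref{apriori} and the bounds on differentiated diagrams, the derivatives
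$(\sigma\partial_x)^j\cR_N$ with $j\le2$ and $\partial_p^j\cR_N$ with $j\le3$ are
$O(\sigma^2\epsilon^{-b})$. The exponent $b$ does not depend on $N$. On an
interval of length $h$, any smooth function satisfies
\[
|\psi'|\le2h^{-1}\sup|\psi|+h\sup|\psi''| .
\]
Apply this with $h$ a high power of $\epsilon$, once in $\ln\sigma$ and twice in
the momenta, enlarging $P$ slightly. For large $N$ it gives \eqref{rem} for
$\cR_N$, which proves the claim.

\emph{Zero momenta.} Equations \eqref{Om}, \eqref{split} and \eqref{rem} give
\eqref{coup}, since $\lambda X(\bar x)=O(\epsilon\ell)$. With \eqref{dG} they
also give
\[
\beta=2x\partial_x\lambda_A
=6\lambda^2x\,[1+O(\epsilon\ell)]\int_q\frac{K^2}{(q^2+\bar x)^3}
+O\Bigl(\sigma^2\epsilon^3\ell^3\frac{x}{\bar x}\Bigr).
\]
Restricting the integral to $|q|\le c\sqrt r$ shows that it is at least
$c/(\sigma^2\bar x)$. The first term is thus at least
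$c\sigma^2\epsilon^2x/\bar x$, and \eqref{beta} follows.

\emph{Nonzero momenta.} Let $f>0$. Put $p^2=\sum_ip_i^2$, which equals
$\sum_ss^2$. In our units $A\partial_A=2x\partial_x+\sum_ip_i\partial_{p_i}$. Use
\eqref{dG} and keep only the region $|q|\le\sqrt r$. This gives
\[
-\lambda^2x\partial_x\mathcal X(s)\ge c\sigma^2\epsilon^2\frac{\tau}{s^2+r}.
\]

The function $G_\delta=(\omega/K+\delta)^{-1}$ is radial and non-increasing. It
is therefore a superposition of indicators of balls of radius $a$, with weight
$-G_\delta'(a)\,da\ge0$. The overlap of two balls does not increase with the
distance $|s|$ between their centers. Hence $-s\partial_s\mathcal X\ge0$.

For $\tau\le1/2$ we have the stronger bound $-G_\delta'(a)\ge ca/(a^2+r)^2$ on
bounded intervals. Put $h^2=s^2+r$ and keep only the pairs of radii in $[2h,3h]$
that differ by at most $|s|/4$. Their total weight is at least $c|s|h^{-5}$. The
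two spheres meet in a sphere of radius at least $h$, so the overlap decreases at
a rate at least $ch^3$. Thus
\[
-\lambda^2s\partial_s\mathcal X(s)\ge c\sigma^2\epsilon^2\frac{s^2}{s^2+r}
\qquad(\tau\le1/2).
\]
For $\tau\ge1/2$ we have $\tau\ge c(\tau+p^2)$. In both cases the fish terms of
\eqref{split} contribute to $A\partial_A\Gamma^{(4)}_{(A)}$ at least
\begin{equation}
c\sigma^2\epsilon^2\frac{\tau+p^2}{r+p^2}. \label{lower}
\end{equation}
The remainder $\cR$ is even in the momenta. By \eqref{rem} it contributes at most
\[
C\sigma^2\epsilon^3\ell^3\Bigl[\frac\tau r
+\min\Bigl(\frac{p^2}r,\frac{|p|}{\sqrt r}\Bigr)\Bigr].
\]
Since $r=\tau+\epsilon$, this is $O(\epsilon^{1/2}\ell^3)$ times \eqref{lower}.
The sum is positive for small $\epsilon$.
\end{proof}

Equations \eqref{mass} and \eqref{coup} imply \eqref{bounds} for
$\epsilon\le\epsilon_0$. This completes the proof of Theorem~\ref{t1}.

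For the wavelet $g_1$ the functions in Theorem~\ref{t2} are
\begin{align*}
16\pi^2T(x)&=\tfrac12-xe^{2x}\Ei_1(2x),\\
16\pi^2X(x)&=(1+4x)e^{4x}\Ei_1(4x)-1,\\
B(x)&=1+4x-8x(1+2x)e^{4x}\Ei_1(4x).
\end{align*}
At $x=0$ one has $\bar x=\lambda/64\pi^2$. The ultraviolet limit of the exact
coupling is therefore
\begin{equation}
\lim_{A\to0}\lambda_A=\lambda-\frac{3\lambda^2}{32\pi^2}
\Bigl(\ln\frac{16\pi^2}{\lambda}-1-\gamma_E\Bigr)
+O\bigl(\lambda^3|\ln\lambda|^3\bigr),
\end{equation}
where $\gamma_E$ is Euler's constant. The term $\lambda^2\ln\lambda$ cannot arise
at any finite order of the ordinary loop expansion.

For every wavelet in our class the flow has the following properties.
\begin{itemize}
\item For $\lambda\le\epsilon_0$ the coupling $\lambda_A$ increases strictly from
its ultraviolet limit to $\lambda$. There is no fixed point at any finite scale.
For larger $\lambda$ there is none with $1+x\ge\sqrt{\lambda/\epsilon_0}$.
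\item The standard value $\beta=3\lambda^2/16\pi^2$ is recovered in the window
$\lambda\ll x\ll1$. Below this window the generated mass stops the flow, through
the factor $x/\bar x$ in \eqref{beta}.
\item For any $\lambda$, the coupling $\lambda_A$ has no Landau pole and has a
finite limit as $A\to0$. One may instead hold $m$ and a small value of
$\lambda_A$ fixed. By \eqref{coup} and continuity, this value is attained at
every scale by a bare coupling $\lambda\le2\lambda_A$.
\item For bounded $\lambda$, \eqref{bounds} gives $|\lambda_A|\le C(AM_A)^2$. So
the coupling vanishes in any limit $A\to0$ that keeps the effective mass finite.
This is consistent with the triviality of the local theory.
\end{itemize}
The proofs do not determine the sign of $\beta$ for $\epsilon>\epsilon_0$, and
$\epsilon_0$ has not been estimated numerically. They rely on the convexity of
\eqref{SE}, so they do not cover a negative bare $m^2$ tuned to the critical
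point.

\end{document}
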